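\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\la}{\lambda}
\newcommand{\D}{\Delta}
\newcommand{\lp}{\mathsf p}
\newcommand{\lz}{\mathsf z}
\newcommand{\lm}{\mathsf m}
\newcommand{\lP}{\mathsf P}
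\newcommand{\lZ}{\mathsf Z}
\newcommand{\lM}{\mathsf M}
\newcommand{\lF}{\mathsf F}
\newcommand{\wB}{\mathbf B}
\newcommand{\wD}{\mathbf D}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Rigidity and Jantzen filtration]
{Rigidity and Jantzen filtration of parabolic Verma modules: the orthosymplectic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be an orthosymplectic Lie superalgebra of arbitrary rank, with distinguished maximal parabolic subalgebra $\fp$. We prove that every parabolic Verma module in $\cO^\fp$ is rigid, that its Jantzen filtration is its only Loewy filtration, and that the length of this filtration is given by a closed formula in the highest weight. The theorems of Su and Zhang for the type I and exceptional cases thereby extend to all basic classical Lie superalgebras. An example shows that rigidity fails for smaller parabolic subalgebras.
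\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Su and Zhang studied the Jantzen filtration for classical Lie superalgebras in \cite{SZ1,SZ2}. This paper settles the family which they left open.

For a Verma module over a semisimple Lie algebra, Jantzen's filtration \cite{J}, the radical filtration and the socle filtration all coincide. This goes back to Irving \cite{I} and to Beilinson and Bernstein \cite{BB}. For parabolic Verma modules only half of the statement survives. The Jantzen filtration is still the radical filtration, by work of Shan \cite{Sh} and Xiao \cite{X}, but the socle filtration may be different (see the introduction of \cite{HX}). A module is \emph{rigid} if its radical and socle filtrations agree. Equivalently, it has only one \emph{Loewy filtration}, meaning a shortest filtration with semisimple layers. Collingwood, Irving and Shelton \cite{CIS} proved rigidity of the parabolic Verma modules attached to Hermitian symmetric pairs; see also \cite{BC}.

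Now let $\fg$ be a basic classical Lie superalgebra or $\gl_{m|n}$. Let $\fp$ be its distinguished maximal parabolic subalgebra, and let $V(\la)$ be a parabolic Verma module in $\cO^\fp$. Su and Zhang considered two assertions:
\begin{enumerate}
\item[(i)] $V(\la)$ is rigid, and its Loewy filtration is the Jantzen filtration;
\item[(ii)] the multiplicities in the layers are the coefficients of the inverse Kazhdan--Lusztig polynomials.
\end{enumerate}
They proved both for type I in \cite{SZ1}, where they also identified the length of the filtration with the degree of atypicality. In \cite{SZ2} they proved both for the exceptional Lie superalgebras and for $\osp_{m|2}$. The remaining case, $\osp_{m|2n}$ with $m\ne2$ and $n>1$, is raised in the last section of \cite{SZ2}. There they propose to use super duality \cite{CLW}, and point out that the corresponding modules over orthogonal Lie algebras are not well understood.

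We prove (i) and (ii) in this remaining case, with no assumption on the integrality, regularity or atypicality of $\la$ beyond the existence of $V(\la)$. See Theorems \ref{thm:rigid}, \ref{thm:Jantzen} and \ref{thm:KL}. Thus both assertions hold for every basic classical Lie superalgebra. The substance lies in rigidity. Assertion (ii), and the equality of the Jantzen and radical filtrations, are transferred from the results of \cite{HX,X} for Lie algebras.

The paper contains three further results.

(1). Theorem \ref{thm:length} is a closed formula for the length of the filtration. It replaces the degree of atypicality, which no longer gives the answer.

(2). Theorem \ref{thm:structure} proves rigidity of parabolic Verma modules over $\so_{m+2k}$ with Levi subalgebra $\gl_k\oplus\so_m$, in a stable range of weights. For $m\ge3$ these pairs are not Hermitian symmetric.

(3). Section \ref{sec:comments} shows that (i) also holds for the other kind of maximal parabolic subalgebra of $\osp_{2r|2n}$ with purely even Levi subalgebra, and that it fails in general for non-maximal ones.

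A few words on the method are in order. Rigidity is usually deduced from an explicit submodule lattice, as in \cite{SZ2}, or from simplicity of the socle, as in \cite[\S2.4]{BGS}. Here we have no explicit lattice, and the socle need not be simple even for $\osp_{4|2}$. We show instead that the socle lies in a single degree of a Koszul grading. Weights are encoded by words, in the spirit of the weight diagrams of \cite{BS}, and the property is propagated along rewriting rules by translation functors. The use of translation functors to control Loewy series is due to Irving and Shelton \cite{I,IS}. One of our rules applies only when two degrees are different, and the length formula, which is proved in the same induction, shows that they are.

\section{Orthosymplectic Lie superalgebras}

The ground field is $\C$, and we ignore parity changes of modules. Let $\fg=\osp_{m|2n}$ with $m,n\ge1$ and $m\ne2$, and put $r=\lfloor m/2\rfloor$. The dual of the Cartan subalgebra $\fh$ has an orthogonal basis $\delta_1,\dots,\delta_n,\varepsilon_1,\dots,\varepsilon_r$ with $(\varepsilon_j,\varepsilon_j)=-(\delta_i,\delta_i)=1$.

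The distinguished maximal parabolic subalgebra is $\fp=\fl\oplus\fu$. Here $\fl=\gl_n\oplus\so_m$, and the roots of $\fu$ are
\[
\delta_i+\delta_j\ \ (i\le j),\qquad \delta_i\pm\varepsilon_j,\qquad \delta_i\ \ (\text{for odd } m).
\]
These and the standard positive roots of $\fl$ are the positive roots of $\fg$. We write $\fu^-$ for the opposite nilradical and $W_0$ for the Weyl group of $\fl$. We have
\[
\rho=\sum_i\Big(n+1-i-\frac m2\Big)\delta_i+\sum_j\Big(\frac m2-j\Big)\varepsilon_j .
\]
The \emph{coordinates} of a weight $\la$ will always mean those of
\[
\la+\rho=(a_1,\dots,a_n\mid b_1,\dots,b_r).
\]
Let $\D_{\rm aty}(\la)$ be the set of roots $\delta_i\pm\varepsilon_j$ orthogonal to $\la+\rho$.

Let $P_0^+$ be the set of weights which are dominant integral for $\fl$. For $\la\in P_0^+$ the differences $a_i-a_{i+1}$ are positive integers. The $|b_j|$ are distinct, lie all in $\Z$ or all in $\frac12+\Z$, and are nonzero if $m$ is odd.

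\begin{lemma}\label{lem:generic}
Suppose that $2a_1\notin\Z$, that all $a_i\in a_1+\Z$ and that all $2b_j\in\Z$. If $\mu$ is the highest weight of a composition factor of a module of highest weight $\la$, then $\mu+\rho\in W_0(\la+\rho)$.
\end{lemma}
\begin{proof}
The weight $\la$ is typical and has the same central character as $\mu$. Hence $\mu+\rho$ and $\la+\rho$ are conjugate under the Weyl group of $\fg$ \cite[Chapter 13]{Mu}. As $\la-\mu$ is in the root lattice, no $a_i$ can change sign.
\end{proof}

\section{Generalised Jantzen filtration}

\subsection{Parabolic category $\cO^\fp$}
The objects of $\cO^\fp$ are the finitely generated weight modules over $\fg$ on which $\fp$ acts locally finitely. They have finite length. For $\la\in P_0^+$ let $L^0(\la)$ be the simple $\fp$-module of highest weight $\la$. Put $V(\la)=U(\fg)\otimes_{U(\fp)}L^0(\la)$, and let $L(\la)$ be its simple quotient.

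\begin{theorem}\label{thm:rigid}
For every $\la\in P_0^+$, the module $V(\la)$ is rigid.
\end{theorem}

\subsection{The filtration and its length}
Let $L^0_t(\la)$ be $L^0(\la)\otimes\C[[t]]$, with the action of $\fp$ twisted by the character $t(\delta_1+\dots+\delta_n)$. Let $V_t(\la)$ be the induced $\fg$-module, and let $\pr:V_t(\la)\to L^0_t(\la)$ be the projection along $\fu^-V_t(\la)$. Set
\begin{equation}\label{eq:Jantzen}
V^i_t(\la)=\{v\in V_t(\la)\mid \pr(U(\fu)v)\subset t^iL^0_t(\la)\}.
\end{equation}
By the PBW theorem one may replace $U(\fu)$ by $U(\fg)$ here, so these are submodules. The contravariant form is unimodular on $L^0_t(\la)$. Hence $V^i_t(\la)$ consists of the vectors whose pairing with $V_t(\la)$ is divisible by $t^i$, which is the definition in \cite{SZ1,SZ2}. The images $V^i(\la)$ of these submodules at $t=0$ form the \emph{Jantzen filtration} of $V(\la)$. Its \emph{length} $\ell(\la)$ is the largest $i$ with $V^i(\la)\ne0$.

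\begin{theorem}\label{thm:Jantzen}
For every $\la\in P_0^+$, the Jantzen, radical and socle filtrations of $V(\la)$ coincide, and $V(\la)$ has no other Loewy filtration.
\end{theorem}

If $2a_1\notin\Z$, then $V(\la)$ is simple by Lemma \ref{lem:generic}. Assume that $2a_1\in\Z$, and put $A=\{a_1,\dots,a_n\}$ and $B=\{|b_1|,\dots,|b_r|\}$. Let $\Sigma$ be the set of non-negative elements of $a_1+\Z$, with $0$ removed if $m$ is odd. Write $[\,\cdot\,]$ for the truth value, $1$ or $0$, of a statement. For $s\in\Sigma$ define
\[
\xi(s)=1-[-s\in A]-[s\in B],\qquad \eta(s)=[s\in A]+[s\in B]-1 .
\]
With $s,y,y'$ ranging over $\Sigma$, put
\begin{equation}\label{eq:uv}
u(\la)=\max_y\sum_{s<y}\eta(s),\qquad
v(\la)=\max_{y\le y'}\Big(\sum_{s<y}\xi(s)+\sum_{s<y'}\eta(s)\Big).
\end{equation}
The maxima exist because $\xi(s)=1$ and $\eta(s)=-1$ for large $s$. Finally, define $e(\la)\in\{0,1\}$ by
\[
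e(\la)\equiv m+[\,a_1\in\Z\text{ and }0\notin A\,]\pmod 2 .
\]

\begin{theorem}\label{thm:length}
For $\la\in P_0^+$ with $2a_1\in\Z$,
\[
\ell(\la)=\#\D_{\rm aty}(\la)+\#\{a\in A\mid a>0,\ -a\notin A\}
-\max\Big\{u(\la),\Big\lceil\frac{v(\la)-e(\la)}2\Big\rceil\Big\}.
\]
\end{theorem}

\begin{example}
Let $\fg=\osp_{4|2}=D(2,1;1)$ and $\la+\rho=(a\mid a,0)$, where $a$ is a positive integer. Then $e(\la)=v(\la)=1$ and $u(\la)=[a=1]$. So $\ell(\la)=1$ for $a=1$ and $\ell(\la)=2$ for $a\ge2$. This agrees with the submodule lattices found in \cite{SZ2}.
\end{example}

As in \cite{SZ2}, define
\begin{align*}
p_{\la\mu}(q)&=\sum_i(-q)^i\,[H_i(\fu^-,L(\la)):L^0(\mu)],\\
J_{\la\mu}(q)&=\sum_iq^i\,[V^i(\la)/V^{i+1}(\la):L(\mu)].
\end{align*}

\begin{theorem}\label{thm:KL}
The unitriangular matrices $(J_{\la\mu}(q))$ and $(p_{\la\mu}(q))$, indexed by $P_0^+$, are inverse to each other.
\end{theorem}

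Together with \cite{SZ1} for type I and \cite{SZ2} for the exceptional cases, these theorems give the following.

\begin{corollary}
Assertions {\rm(i)} and {\rm(ii)} of the introduction hold for every basic classical Lie superalgebra.
\end{corollary}

The four theorems are proved in Section \ref{sec:proofs}, after two sections of preparation.

\section{Combinatorics of words}\label{sec:words}

\subsection{Letters and walls}
A \emph{letter} is a nonempty subset $X$ of $\{-1,0,1\}$. To each letter we attach an integer $c(X)$ and an operator on the set of integer pairs $(u,v)$ with $0\le u\le v$. In the table, $a_+=\max(a,0)$.
\[
\begin{array}{l|l|c}
X&X(u,v)&c(X)\\ \hline
\lp=\{1\}&(u,\ v+1)&1\\
\lz=\{0\}&(u+1,\ \max(u+1,v))&2\\
\lm=\{-1\}&((u-1)_+,\ (v-1)_+)&0\\
\lP=\{0,1\}&(u+1,\ v+1)&2\\
\lZ=\{-1,1\}&((u-1)_+,\ v)&0\\
\lM=\{-1,0\}&(u,\ \max(u,v-1))&1\\
\lF=\{-1,0,1\}&(u,\ v)&0
\end{array}
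\]
There are four \emph{walls} $\wB_0,\wB_1,\wD_0,\wD_1$, and we denote the subscript of a wall by $e$. A \emph{word} $w=\omega X_1\cdots X_s$ is a wall $\omega$ followed by finitely many letters. Put
\[
\kappa_e(u,v)=\max\Big\{u,\Big\lceil\frac{v-e}2\Big\rceil\Big\},\qquad
\Phi(w)=\sum_ic(X_i)-\kappa_e\big(X_1\circ\dots\circ X_s(0,0)\big).
\]
Since $\lZ$ fixes $(0,0)$, we have $\Phi(w\lZ)=\Phi(w)$.

\subsection{Swaps and moves}
A \emph{swap} interchanges two adjacent letters of a word, provided that one of them is $\lF$ or that they form one of the pairs $\{\lp,\lP\}$, $\{\lz,\lP\}$, $\{\lp,\lZ\}$, $\{\lm,\lZ\}$. In every case one of the two letters contains the other.

A \emph{move} $w\to w'$ replaces a segment of a word as in the following table. The last column will be used in Section \ref{sec:structure}.
\[
\begin{array}{c|c|c|c|c}
\text{move}&\text{in }w&\text{in }w'&\text{shift}&\text{auxiliary}\\ \hline
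1&\lm\lp&\lZ&1&\\
2&\lm\lP&\lF&2&\\
3&\wB_1\lp&\wB_0&1&\\
4&\wD_0\lP&\wD_1&1&\\ \hline
5&\lZ\lP&\lp\lF&1&\lp\lm\lP\\
6&\lM\lP&\lz\lF&1&\lz\lm\lP\\
7&\lM\lZ&\lF\lm&1&\lM\lp\lm\\
8&\wB_1\lP&\wB_0\lz&0&\wB_1\lp\lz\\
9&\wB_0\lp&\wB_1\lZ&0&\wB_1\lm\lp\\
10&\wB_0\lP&\wB_1\lF&1&\wB_1\lm\lP\\
11&\wD_1\lp&\wD_0\lF&1&\wD_0\lM\lp\\ \hline
12&\wD_0\lp&\wD_0\lm&0&\\
13&\wD_1\lP&\wD_0\lF\lz&0&\wD_0\lM\lp\lz
\end{array}
\]
The segment $\lz\lZ$ needs separate treatment. Given an occurrence of it in $w$, let $w^\flat$ and $w^\circ$ be the words obtained on replacing it by $\lP\lm$ and by $\lF$ respectively.

\begin{lemma}\label{lem:Phi}
\begin{enumerate}
\item Swaps preserve $\Phi$.
\item For each move $w\to w'$, the difference $\Phi(w)-\Phi(w')$ is its shift.
\item $\Phi(w)=\Phi(w^\flat)>\Phi(w^\circ)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operators of the two letters in a swap commute, which gives (1). In moves 1, 2, 5, 6 and 7 the two segments define the same operator, and their values of $\sum c$ differ by the shift. For the remaining moves use the following identities of functions of $(u,v)$:
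\[
\begin{array}{ll}
\kappa_1\circ\lp=\kappa_0&(\text{moves }3,11),\\
\kappa_0\circ\lP=\kappa_1+1&(\text{moves }4,10),\\
\kappa_1\circ\lP=\max(u+1,\lceil v/2\rceil)=\kappa_0\circ\lz&(\text{moves }8,13),\\
\kappa_0\circ\lp-1=\max(u-1,\lfloor v/2\rfloor)=\kappa_1\circ\lZ=\kappa_0\circ\lm&(\text{moves }9,12).
\end{array}
\]
For (3), both $\lz\lZ$ and $\lP\lm$ have $\sum c=2$ and send $(u,v)$ to $(\max(u,1),\max(v,1))$. This point is at distance at most $1$ from $(u,v)$ in the maximum norm. Neither the letters nor $\kappa_e$ increase distances. Hence $\Phi(w)=\Phi(w^\flat)\ge\Phi(w^\circ)+2-1$.
\end{proof}

\subsection{An induction principle}

\begin{proposition}\label{prop:induction}
Let $\cS$ be a set of words with the following properties.
\begin{enumerate}
\item[(a)] It contains every word whose letters are among $\lm,\lZ,\lF$.
\item[(b)] It is stable under swaps.
\item[(c)] If $w\to w'$ is a move and $w'\in\cS$, then $w\in\cS$.
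\item[(d)] If $w^\flat,w^\circ\in\cS$, then $w\in\cS$.
\item[(e)] If $w\lZ\in\cS$, then $w\in\cS$.
\end{enumerate}
Then $\cS$ contains every word.
\end{proposition}
\begin{proof}
Let $b$ be the total number of letters $\lz,\lP,\lM$ in $w$.

For $b=0$ we use induction on the number of letters $\lp$, starting from (a). Swap the leftmost $\lp$ to the left, past $\lZ$ and $\lF$, until it follows $\lm$ or the wall. One of the moves 1, 3, 9, 11, 12 then removes it and keeps $b=0$.

For $b>0$ we use lexicographic induction on $(b,\,e,\,\text{number of letters }\lz)$. Suppose that $\lP$ occurs. Swap the leftmost $\lP$ to the left, past $\lp$, $\lz$ and $\lF$, until it follows $\lm$, $\lZ$, $\lM$ or the wall. Then either one of the moves 2, 4, 5, 6, 10 applies and lowers $b$, or one of the moves 8, 13 applies, keeps $b$ and lowers $e$.

Suppose that $\lP$ does not occur. Append a letter $\lZ$, as (e) allows, and bring it to the left by swaps until it follows the last $\lz$ or $\lM$. In the case of $\lM\lZ$, move 7 lowers $b$. In the case of $\lz\lZ$, the word $w^\circ$ has smaller $b$, while $w^\flat$ has the same $b$ and $e$ and fewer letters $\lz$. So (d) applies.
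\end{proof}

\section{Structure of parabolic Verma modules over Lie algebras}\label{sec:structure}

\subsection{Graded translation functors}\label{sec:translation}
Let $\fk$ be a reductive Lie algebra with simple roots $\Pi$ and Weyl group $W$. For $I\subset\Pi$ let $W_I$ and $R_I^+$ be the corresponding subgroup and set of positive roots. Choose a dominant integral weight $\nu$ with stabiliser $W_I$, and let $\cO_I$ be the block of category $\cO$ with $\rho$-shifted highest weights $W\nu$. Up to equivalence the choice of $\nu$ is immaterial. By \cite[Theorem 1.1.3]{BGS}, $\cO_I$ is the module category of a Koszul algebra. We work with graded modules, and $\sh j$ raises degrees by $j$.

Fix a dominant coweight $x^0$. It defines a parabolic subalgebra of $\fk$. Call $x\in Wx^0$ \emph{$I$-regular} if $(x,\alpha)\ne0$ for all $\alpha\in R_I^+$. In that case $x=\sigma^{-1}x^0$ for a unique $\sigma\in W$ such that $\sigma\nu$ is regular dominant for the Levi subalgebra. Let $\D_I(x)$ and $L_I(x)$ be the parabolic Verma module and the simple module with $\rho$-shifted highest weight $\sigma\nu$, graded with top in degree $0$. They depend only on the orbit $W_Ix$. Every composition factor of $\rad\D_I(x)$ is a shift of some $L_I(y)$ with $(y,\nu)<(x,\nu)$.

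For $I\subset J$ put
\[
d=d_I^J=\#(R_J^+\setminus R_I^+),\qquad
h(x)=h_I^J(x)=\#\{\alpha\in R_J^+\setminus R_I^+\mid(x,\alpha)>0\}.
\]
The translation functors $T=T_I^J:\cO_I\to\cO_J$ and $G=G_I^J:\cO_J\to\cO_I$ have exact graded lifts with the following standard properties.
\begin{enumerate}
\item[(T1)] $TL_I(x)=L_J(x)$ if $(x,\alpha)<0$ for all $\alpha\in R_J^+\setminus R_I^+$, and $TL_I(x)=0$ otherwise.
\item[(T2)] $T\D_I(x)=\D_J(x)\sh{h(x)}$ if $x$ is $J$-regular, and $T\D_I(x)=0$ otherwise.
\item[(T3)] $G$ is left adjoint and $G\sh{-2d}$ is right adjoint to $T$. For $L=L_J(x)$, the graded composition multiplicities of $GL$ are symmetric about degree $d$.
\item[(T4)] $G\D_J(x)$ has a filtration with one factor $\D_I(y)\sh{h(y)}$ for each orbit $W_Iy\subset W_Jx$. The factor with $h(y)=d$ is a submodule.
\end{enumerate}
For the ungraded statements see \cite{J} and \cite[Chapters 7 and 9]{H}. For the graded ones with $I=\emptyset$ see \cite{St} and \cite[\S4]{CM}; we have normalised $T$ so that it preserves the degrees of simple modules. For general $I$, the functors $T$ and $G$ correspond to restriction and induction between the rings of $W_I$- and $W_J$-invariants in the coinvariant algebra \cite{So}, \cite[\S3]{BGS}. These rings form a graded Frobenius extension of degree $2d$, and $T$ commutes with duality, which gives (T3). The shifts in (T1) and (T2) follow from $T_I^JT_\emptyset^I=T_\emptyset^J$. Those in (T4) follow from the dual of (T2) by adjunction.

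\subsection{Purity of socles}
Call $\D=\D_I(x)$ \emph{pure of degree $\ell$} if its socle is concentrated in degree $\ell$. The next lemma is a slight extension of \cite[Proposition 2.4.1]{BGS}.

\begin{lemma}\label{lem:pure}
The module $\D$ is pure of degree $\ell$ if and only if $\soc\D=\rad^\ell\D$. In this case it is rigid.
\end{lemma}
\begin{proof}
The Koszul algebra $\mathcal A$ is generated by $\mathcal A_1$ over the semisimple algebra $\mathcal A_0$. Hence $\rad^i\D$ is the part of $\D$ of degree at least $i$, and the first claim follows. Suppose that $\D$ is pure of degree $\ell$. A nonzero element of degree $j<\ell$ is not killed by $\mathcal A_1$, and so by iteration it is not killed by $\mathcal A_{\ell-j}$. Therefore the $i$-th term of the socle series is the part of degree greater than $\ell-i$.
\end{proof}

In particular, purity and its degree depend only on the lattice of submodules. The next two lemmas carry purity from $\cO_J$ to $\cO_I$, and then on to another block.

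\begin{lemma}\label{lem:out}
Let $I\subset J$, and let $x$ be $J$-regular with $h(x)=d$. If $\D_J(x)$ is pure of degree $\ell$, then $\D_I(x)$ is pure of degree $\ell+d$, and $T_I^J$ kills none of its simple submodules.
\end{lemma}
\begin{proof}
Let $L\sh j\subset\D_I(x)$, with $L$ simple of degree $0$. By (T4), $L\sh{j+d}$ embeds in $G\D_J(x)$. By (T3) there is then a nonzero map $TL\sh{j-d}\to\D_J(x)$. So $TL\ne0$, and $j-d=\ell$ by (T1).
\end{proof}

\begin{lemma}\label{lem:across}
Let $\alpha,\beta\in\Pi\setminus I$ be distinct, with $\beta$ orthogonal to $I$. Put $J=I\cup\{\alpha\}$, $K=I\cup\{\beta\}$ and $d=d_I^J$. Let $x$ be $J$-regular with $h_I^J(x)=d$ and $(x,\beta)<0$. Assume that $\D_J(x)$ is pure of degree $\ell$, and that
\begin{equation}\label{eq:vanish}
T_I^{J\cup K}\D_I(x)\ \text{ is zero in degree }\ell+d .
\end{equation}
Then $\D_K(x)$ is pure of degree $\ell+d-1$.
\end{lemma}
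\begin{proof}
By Lemma \ref{lem:out}, the module $Y=\D_I(x)$ is pure of degree $\ell+d$, and its simple submodules survive $T_I^J$. We claim that $T_I^K$ kills all of them. Label such a submodule by a vector $y$ which is negative on $I$. If it survived $T_I^K$ as well, then by (T1) the vector $y$ would be negative on $J\cup K$. The submodule would then survive $T_I^{J\cup K}$, contrary to \eqref{eq:vanish}.

Write $G=G_I^K$, and note that $d_I^K=1$. Let $L\in\cO_K$ be simple of degree $0$. By (T1) and (T3), the top of $GL$ is simple of degree $0$, its socle is simple of degree $2$, and both survive $T_I^K$. The lowest degree part of a graded module lies in its top, and the highest degree part lies in its socle. Hence every composition factor of $GL$ killed by $T_I^K$ has degree $1$.

Now suppose that $L\sh j\subset\D_K(x)$. Since $\D_K(x)=T_I^KY$ by (T2), adjunction gives a nonzero map $GL\sh j\to Y$. Its image contains a simple submodule of $Y$. This has degree $\ell+d$ and is killed by $T_I^K$. Thus $j+1=\ell+d$.
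\end{proof}

\subsection{The module attached to a word}
Let $\fk$ be $\so_{2N+1}$ or $\so_{2N}$. In this subsection we take its simple roots to be $\alpha_i=\varepsilon_{i+1}-\varepsilon_i$ for $1\le i<N$, together with $\alpha_0=\varepsilon_1$ in type $B$ and $\alpha_0=\varepsilon_1+\varepsilon_2$ in type $D$.

A word $w$ determines $\fk$, a vector $x\in\{-1,0,1\}^N$ and a subset $I\subset\Pi$ as follows. The type of $\fk$ is that of the wall. The wall contributes
\[
\begin{array}{c|c|c|c|c}
&\wB_1&\wB_0&\wD_0&\wD_1\\ \hline
\text{first entries of }x&\text{none}&1&\text{none}&0,\,1\\
\text{roots in }I&\text{none}&\alpha_0&\text{none}&\alpha_0,\,\alpha_1
\end{array}
\]
The remaining entries of $x$ are the elements of the successive letters. The remaining roots in $I$ are those $\alpha_i$, $i\ge1$, for which $x_i$ and $x_{i+1}$ come from the same letter. Then $x$ is $I$-regular. Taking for $x^0$ the dominant element of $Wx$, we put
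\[
\D(w)=\D_I(x).
\]
Only words with large $N$ will be needed. Swaps and moves do not change $\fk$.

\begin{lemma}\label{lem:swap}
A swap does not change the submodule lattice of $\D(w)$.
\end{lemma}
\begin{proof}
We forget the gradings. Let $w$ contain $YX$ and let $w'$ contain $XY$ in its place, where $X\subsetneq Y$. Let $I,I'$ be the corresponding subsets, and put $K=I\cap I'$. The exact functors $\Theta=T_K^{I'}G_K^I$ and $\Theta'=T_K^IG_K^{I'}$ are biadjoint.

By (T4), the factors of $G_K^I\D(w)$ are obtained on replacing $YX$ by $Y_1Y_2X$, where $Y=Y_1\sqcup Y_2$ and $\#Y_1=\#X$. By (T2), such a factor survives $T_K^{I'}$ exactly when $Y_2\cap X=\emptyset$, that is, when $Y_1=X$. Hence $\Theta\D(w)\cong\D(w')$. In the same way $\Theta'\D(w')\cong\D(w)$.

The unit $\D(w)\to\Theta'\Theta\D(w)$ and the counit $\Theta'\Theta\D(w)\to\D(w)$ are nonzero. They are isomorphisms, since the endomorphisms of $\D(w)$ are scalars. By naturality, for each submodule $Q$ they restrict to injections $Q\to\Theta'\Theta Q$ and $\Theta'\Theta Q\to Q$. As $Q$ has finite length, the unit identifies $Q$ with $\Theta'\Theta Q$. The same holds with $w$ and $w'$ interchanged, so $\Theta$ induces an isomorphism of lattices.
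\end{proof}

\begin{lemma}\label{lem:move}
\begin{enumerate}
\item Let $w\to w'$ be a move with shift $i$. If $\D(w')$ is pure of degree $\ell$, then $\D(w)$ is pure of degree $\ell+i$.
\item If $\D(w^\flat)$ and $\D(w^\circ)$ are pure of degrees $\ell$ and $\ell^\circ$, and $\ell>\ell^\circ$, then $\D(w)$ is pure of degree $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Moves 1--4 are instances of Lemma \ref{lem:out}, with $d=1,2,1,1$ respectively.

For moves 5--11, let $(I,x)$ belong to the word with the auxiliary segment. Adding one simple root $\alpha$ to $I$ gives $w'$, and adding another simple root $\beta$ gives $w$. In moves 5, 6 and 8 the root $\beta$ joins the first two letters of the segment, and in move 7 it joins the last two. In moves 9--11 it is $\alpha_0$. In each case $\beta$ is orthogonal to $I$, $(x,\beta)<0$ and $h_I^J(x)=d$, where $d=1$ in moves 8 and 9 and $d=2$ otherwise.

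In none of these cases is $x$ regular for $I\cup\{\alpha,\beta\}$. In moves 5--7 the segment has four entries, two of which are equal. In moves 8 and 10 it has a zero entry, so $x$ is orthogonal to a short root. In moves 9 and 11 it has entries $1$ and $-1$, so $x$ is orthogonal to a root $\varepsilon_j+\varepsilon_{j'}$. Thus \eqref{eq:vanish} holds by (T2), and Lemma \ref{lem:across} gives the shift $d-1$, as required.

The two modules in move 12 differ by the automorphism of $\so_{2N}$ which interchanges $\alpha_0$ and $\alpha_1$.

For move 13 the auxiliary word has $x=(-1,0,1,0,\dots)$, and $\alpha_1$ is the only one of $\alpha_0,\dots,\alpha_4$ in $I$. Put $J=I\cup\{\alpha_2\}$ and $K=I\cup\{\alpha_0,\alpha_3\}$. Then
\[
\D(w')=\D_J(x),\quad \D(w)=\D_K(x),\quad d_I^J=d_I^K=h_I^J(x)=2,\quad h_I^K(x)=0 .
\]
We claim that $T_I^JG_I^KL$ is concentrated in degree $2$ for every $L=L_K(y)$. The standard factors of $G_I^K\D_K(y)$ are labelled by vectors $y'$ with $\{y'_1,y'_2\}=\{0,\pm1\}$ and $y'_3\ne y'_4$. Such a vector is $J$-regular only if $y'_3=\mp1$. For the upper sign $(h_I^K(y'),h_I^J(y'))=(2,0)$, and for the lower sign this pair is $(0,2)$. So $T_I^JG_I^K\D_K(y)$ lies in degrees at least $2$, and so does its quotient $T_I^JG_I^KL$. The latter is symmetric about degree $2$ by (T1) and (T3), which proves the claim.

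By Lemma \ref{lem:out}, $\D_I(x)$ is pure of degree $\ell+2$ and its simple submodules survive $T_I^J$. An embedding $L\sh j\subset\D_K(x)$ gives a nonzero map $G_I^KL\sh j\to\D_I(x)$, whose image contains one of these submodules. The claim now yields $j+2=\ell+2$.

(2) Let $(I,x)$ belong to the word with $\lz\lp\lm$ in place of $\lz\lZ$. Let $\alpha$ join $\lz$ to $\lp$, and let $\beta$ join $\lp$ to $\lm$. In the notation of Lemma \ref{lem:across} we have $d=1$, $\D_J(x)=\D(w^\flat)$ and $\D_K(x)=\D(w)$. The three entries are $(0,1,-1)$, so (T2) gives
\[
T_I^{J\cup K}\D_I(x)=\D(w^\circ)\sh1 .
\]
This module has top degree $\ell^\circ+1<\ell+1$. Hence \eqref{eq:vanish} holds and Lemma \ref{lem:across} applies.
\end{proof}

\subsection{Structure theorem}

\begin{theorem}\label{thm:structure}
Let $w$ be any word. For all sufficiently large $j$, the module $\D(w\lZ^j)$ is pure of degree $\Phi(w)$. In particular it is rigid.
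\end{theorem}
\begin{proof}
Let $\cS$ be the set of words for which this holds. We check the conditions of Proposition \ref{prop:induction}. Condition (e) is clear. Conditions (b), (c) and (d) follow from Lemmas \ref{lem:Phi}, \ref{lem:swap} and \ref{lem:move}.

For (a), let all letters of $w$ be among $\lm,\lZ,\lF$. Then $\Phi(w)=0$, and it suffices to show that $\D(w)=\D_I(x)$ is simple for every such word. We may choose $\nu$ with non-negative coordinates. They are constant along each letter and vanish at the entries of the wall.

Let $y\in Wx$ be $I$-regular. It has a zero among the entries of each letter $\lF$, and one among those of the wall $\wD_1$ if this wall is present. The vector $x$ has no further zeros, so neither has $y$. Thus $y$ has entries $\{-1,1\}$ at each $\lZ$, and an entry $\pm1$ at each $\lm$. It follows that $(y,\nu)\ge(x,\nu)$. Hence $\rad\D_I(x)=0$.
\end{proof}

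\section{Proofs of the main theorems}\label{sec:proofs}

If $2a_1\notin\Z$, then $V(\la)=L(\la)$ is free over $U(\fu^-)$, and all the assertions about $\la$ are trivial. From now on $2a_1\in\Z$.

\subsection{Passage to an orthogonal Lie algebra}
Choose $H\in a_1+\Z$ larger than the absolute value of every coordinate of every $\mu$ such that $L(\mu)$ occurs in $V(\la)$. Put $\Omega=\{-H,1-H,\dots,H\}$ and $k=2H+1-n$. Let $c_1>\dots>c_k$ be the elements of
\[
C=\Omega\setminus(-A).
\]
Let $\la^\natural$ be the weight of $\so_{m+2k}$ with $\rho$-shifted coordinates $(c_1,\dots,c_k,b_1,\dots,b_r)$, in the standard order. Let $M(\la^\natural)$ be the parabolic Verma module for the Levi subalgebra $\gl_k\oplus\so_m$. Define $\mu^\natural$ in the same way for every $\mu\in P_0^+$ whose first $n$ coordinates lie in $\Omega$.

The following is a finite rank form of the super duality of Cheng, Lam and Wang \cite{CLW}. We give the proof, which follows their truncation method, because we need to keep track of the Jantzen filtration.

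\begin{proposition}\label{prop:duality}
There is an isomorphism between the submodule lattices of $V(\la)$ and $M(\la^\natural)$ which matches the Jantzen filtrations, and under which a subquotient $L(\mu)$ corresponds to $L(\mu^\natural)$. Moreover $p_{\mu\mu'}(q)=p_{\mu^\natural\mu'^\natural}(q)$ whenever $\mu^\natural$ and $\mu'^\natural$ are defined.
\end{proposition}
\begin{proof}
Let $E=\C^{k|n}$, and let $\tilde\fg\cong\osp_{m+2k|2n}$ be the orthosymplectic Lie superalgebra of $E\oplus\C^m\oplus E^*$. The stabiliser of $E$ is a parabolic subalgebra $\tilde\fl\oplus\tilde\fu$, with
\[
\tilde\fl=\gl(E)\oplus\so_m,\qquad \tilde\fu^-=(E^*\otimes\C^m)\oplus\Lambda^2E^* .
\]
Put $\theta=n-H-m/2$. For a partition $\pi$ and a finite dimensional simple $\so_m$-module $N$, let $\tilde L^0(\pi,N)$ be $S_\pi(E^*)\otimes N$ twisted by $\theta$ times the supertrace. Here $S_\pi$ is the Schur functor. By \cite{BR}, tensor powers of $E^*$ are semisimple, and their simple summands are the nonzero $S_\pi(E^*)$. So the induced module $\tilde V(\pi,N)$ is a direct sum of $\tilde\fl$-modules of this form. Let $\tilde L(\pi,N)$ be its simple quotient. By considering the top eigenspace of the identity of $\gl(E)$, one sees that every simple subquotient of $\tilde V(\pi,N)$ is again a module $\tilde L(\tau,N')$.

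\emph{Step 1: truncation.}
Let $\iota_0,\iota_1\in\gl(E)$ be the projections onto the even and odd parts of $E$. On the above modules their eigenvalues lie in $k\theta-\Z_{\ge0}$ and $-n\theta-\Z_{\ge0}$. Let $\tr_0$ and $\tr_1$ be the exact functors which take the eigenspaces for $k\theta$ and $-n\theta$ respectively. The centraliser of $\iota_0$ is $\gl_k\oplus\fg$, and that of $\iota_1$ is $\gl_n\oplus\so_{m+2k}$. The first summand acts on the relevant eigenspace by scalars. Thus $\tr_0$ produces $\fg$-modules and $\tr_1$ produces $\so_{m+2k}$-modules.

By the PBW theorem, $\tr_0\tilde V(\pi,N)$ is nonzero exactly when $\pi_1\le n$, and $\tr_1\tilde V(\pi,N)$ is nonzero exactly when $\pi'_1\le k$, where $\pi'$ is the conjugate partition. They are then parabolic Verma modules, whose highest weights have $\so_m$-part given by $N$ and remaining coordinates
\begin{equation}\label{eq:coordinates}
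a_{n+1-j}=H-n+j-\pi'_j,\qquad c_{k+1-i}=n-H+i-1-\pi_i .
\end{equation}
If both conditions hold, the numbers $-a_j$ and $c_i$ partition $\Omega$ \cite[I, (1.7)]{Ma}. Hence there is a module $\tilde V=\tilde V(\pi,N)$ with $\tr_0\tilde V=V(\la)$ and $\tr_1\tilde V=M(\la^\natural)$.

Let $Y$ be any subquotient of a module $\tilde V(\tau,N')$, and let $Q$ be a submodule of $\tr_iY$. Elements of $\tilde\fg$ with positive $\iota_i$-eigenvalue kill $Q$, so $\tr_i(U(\tilde\fg)Q)=Q$ by the PBW theorem. Therefore $\tr_i$ maps the submodule lattice of $Y$ onto that of $\tr_iY$. In particular $\tr_i\tilde L(\tau,N')$ is the simple quotient of $\tr_i\tilde V(\tau,N')$ if the latter is nonzero, and is zero otherwise.

\emph{Step 2: the lattices.}
Let $\tilde L(\tau,N')$ be a subquotient of $\tilde V$. If $\tau_1\le n$, then $\tr_0$ turns it into a composition factor of $V(\la)$. The $n$-th coordinate of this factor is at least $-H$ by the choice of $H$, so $\tau'_1\le k$ by \eqref{eq:coordinates}. Conversely, if $\tau'_1\le k$, then $\tr_1$ turns it into a composition factor of $M(\la^\natural)$. This has the same central character as $M(\la^\natural)$, so its $k$-th coordinate is at least $-H$, and $\tau_1\le n$.

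Thus $\tr_0$ and $\tr_1$ kill the same simple subquotients of $\tilde V$, and hence the same subquotients. Two submodules $Q,Q'$ have the same image under $\tr_i$ exactly when $\tr_i$ kills $(Q+Q')/(Q\cap Q')$. So $\tr_0Q\mapsto\tr_1Q$ is a well defined isomorphism of lattices, and it has the stated effect on simple subquotients.

\emph{Step 3: filtrations and homology.}
Replace $\theta$ by $\theta-t$ and define a filtration of $\tilde V$ by \eqref{eq:Jantzen}. A vector in the deformation of $\tr_i\tilde V$ is killed by the elements of $\tilde\fu$ with positive $\iota_i$-eigenvalue. For such a vector, \eqref{eq:Jantzen} involves only the centraliser of $\iota_i$ in $\tilde\fu$, which is the nilradical for $\fg$ or for $\so_{m+2k}$. Hence $\tr_0$ and $\tr_1$ send this filtration to the two Jantzen filtrations.

Finally, applying $\tr_i$ to the complex $\Lambda^\bullet\tilde\fu^-\otimes\tilde L(\tau,N')$ gives the complex which computes the homology of $\tr_i\tilde L(\tau,N')$. So $p_{\mu\mu'}$ and $p_{\mu^\natural\mu'^\natural}$ record the multiplicities of the same simple $\tilde\fl$-module in the same homology groups.
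\end{proof}

\subsection{Proof of Theorems \ref{thm:rigid} and \ref{thm:Jantzen}}\label{sec:word-of-weight}
If the $b_j$ lie in $a_1+\Z$, then $\la^\natural$ is integral. If they do not, its integral root system is $B_k\times B_r$ for odd $m$ and $D_k\times D_r$ for even $m$. Soergel's theorem \cite[Theorem 11]{So} says that a block of $\cO$, with its Verma modules, depends only on the integral Weyl group and the stabiliser. A parabolic Verma module is the largest quotient of a Verma module whose composition factors have Levi-dominant highest weights, so it is preserved as well. In the non-integral case $M(\la^\natural)$ therefore corresponds to the outer tensor product of a finite dimensional simple $\so_m$-module with the parabolic Verma module over $\so_{2k+1}$ or $\so_{2k}$ with coordinates $(c_1,\dots,c_k)$. As far as the lattice is concerned, we may then delete the $b_j$ and take $B=\emptyset$. This has no effect on the formula in Theorem \ref{thm:length}.

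Arrange the absolute values of the coordinates in increasing order to obtain $\nu$. Up to an automorphism of the Lie algebra, our module is $\D_I(x)$, where $x$ has the sign of $c_i$ at the place of $|c_i|$ (take $1$ if $c_i=0$), and $0$ at the place of $|b_j|$. For $s\in\Sigma$ define a subset $X_s$ of $\{-1,0,1\}$ by
\[
1\in X_s\iff-s\notin A,\qquad 0\in X_s\iff s\in B,\qquad -1\in X_s\iff s\notin A .
\]
Let $\mathbf x$ be the sequence of nonempty $X_s$ with $0<s\le H$, in increasing order of $s$. The module is $\D(w)$ for the following word $w$.
\[
\begin{array}{c|c|c}
&0\notin C&0\in C\\ \hline
m\text{ odd}&\wB_1\mathbf x&\wB_0\mathbf x\\
m\text{ even},\ 0\notin B&\wD_0\mathbf x&\wD_0\lp\,\mathbf x\\
m\text{ even},\ 0\in B&\wD_0\lz\,\mathbf x&\wD_1\mathbf x
\end{array}
\]
Increasing $H$ only appends letters $\lZ$ to $w$. For large $H$, Theorem \ref{thm:structure} and Proposition \ref{prop:duality} therefore show that $V(\la)$ is rigid, with
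\begin{equation}\label{eq:socle}
\soc V(\la)=\rad^{\Phi(w)}V(\la).
\end{equation}
This proves Theorem \ref{thm:rigid}.

By \cite[\S5]{X}, the Jantzen filtration of any parabolic Verma module over a semisimple Lie algebra is its radical filtration. The deformation used there is along the sum of the fundamental weights outside the Levi subalgebra. As our parabolic subalgebra of $\so_{m+2k}$ is maximal, that direction is a nonzero multiple of ours. Proposition \ref{prop:duality} transfers the equality to $V(\la)$, and Theorem \ref{thm:Jantzen} follows. \qed

\subsection{Proof of Theorem \ref{thm:length}}
By \eqref{eq:socle} and Theorem \ref{thm:Jantzen} we have $\ell(\la)=\Phi(w)$. Regard the empty set as a letter which acts as the identity and has $c=0$. We claim that $\Phi(w)$ can be computed from a wall with subscript $e(\la)$ followed by all $X_s$ with $s\in\Sigma$, $s\le H$.

If $0\notin\Sigma$, this is immediate from the table in Section \ref{sec:word-of-weight}. If $0\in\Sigma$, then $m$ is even, and in the four cases of the table, read row by row, $X_0$ is $\emptyset,\lZ,\lz,\lF$. Only the second case needs comment. There $\Phi(\wD_0\lp\,\mathbf x)=\Phi(\wD_1\lZ\,\mathbf x)$, by the identity $\kappa_0\circ\lp-1=\kappa_1\circ\lZ$ from the proof of Lemma \ref{lem:Phi}.

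The table of letters shows that $X_s$ acts by
\[
(u,v)\longmapsto\big(u',\ \max(u',\,v+\xi(s)+\eta(s))\big),\qquad u'=(u+\eta(s))_+ .
\]
This is also how the maxima \eqref{eq:uv} change when a new first position $s$ is added. So the composite of the letters sends $(0,0)$ to $(u(\la),v(\la))$. The same table gives
\[
c(X_s)=[s\in B]\big([s\in A]+[-s\in A]\big)+[\,s\in A\text{ and }-s\notin A\,].
\]
Summed over $s\in\Sigma$, the first term gives $\#\D_{\rm aty}(\la)$ and the second gives $\#\{a\in A\mid a>0,\ -a\notin A\}$. The formula follows. \qed

\subsection{Proof of Theorem \ref{thm:KL}}
We must show that $\sum_\mu J_{\la\mu}(q)p_{\mu\mu'}(q)=\delta_{\la\mu'}$. We may assume that $\la-\mu'$ is in the root lattice, and take $H$ so large that $\mu'^\natural$ is defined. By Proposition \ref{prop:duality} and Theorem \ref{thm:Jantzen}, the sum equals the corresponding sum for $M(\la^\natural)$, formed with its radical layers.

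For a Lie algebra, the multiplicities in the $i$-th homology group are the dimensions of the groups ${\rm Ext}^i$ from parabolic Verma modules to the simple module. Hu and Xiao \cite[\S3]{HX} show that, in any integral block, regular or singular, the generating functions of these dimensions in the variable $-q$ form the matrix inverse to that of the radical layers. Soergel's theorem extends this to all blocks. This is the required identity. \qed

\section{Comments on other parabolic subalgebras}\label{sec:comments}

The Lie superalgebra $\osp_{2r|2n}$ also has maximal parabolic subalgebras with the purely even Levi subalgebra $\gl_r\oplus\fsp_{2n}$.

\begin{theorem}
Theorems \ref{thm:rigid}, \ref{thm:Jantzen} and \ref{thm:KL} hold for these parabolic subalgebras.
\end{theorem}
\begin{proof}
Let $a_1,\dots,a_r$ now be the coordinates for $\gl_r$. If $2a_1\notin\Z$, the module is simple, by the proof of Lemma \ref{lem:generic}. Otherwise repeat the proof of Proposition \ref{prop:duality} with $E=\C^{k|r}$, with a symplectic space $\C^{2n}$ in place of $\C^m$, and with $n+1$ in place of the constant $m/2$. This leads to a parabolic Verma module over $\fsp_{2n+2k}$ with Levi subalgebra $\gl_k\oplus\fsp_{2n}$, whose coordinates $b_j$ are positive integers.

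If $a_1\in\Z$, the weight is integral. By Soergel's theorem we may pass to $\so_{2n+2k+1}$, and the lattice is that of $\D(\wB_0\mathbf x)$ or $\D(\wB_1\mathbf x)$. If $a_1\in\frac12+\Z$, the integral root system is $D_k\times C_n$, and the lattice is that of $\D(\wD_0\mathbf x)$ with $B=\emptyset$. In both cases increasing $H$ appends letters $\lZ$. So Theorem \ref{thm:structure}, \cite{X} and \cite{HX} apply as in Section \ref{sec:proofs}.
\end{proof}

Maximality cannot be dropped. Non-rigid parabolic Verma modules are known to exist for Lie algebras \cite{HX}, and the following small example carries over to superalgebras.

\begin{proposition}
Let $\fg=\osp_{m|10}$ with $m\neq2$, and let $\fp'\subset\fp$ be the standard parabolic subalgebra with Levi subalgebra $\gl_1\oplus\gl_2\oplus\gl_1\oplus\gl_1\oplus\so_m$. Then $\cO^{\fp'}$ contains a parabolic Verma module which is not rigid.
\end{proposition}
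\begin{proof}
Let $\D$ be the parabolic Verma module over $\gl_5$ with $\rho$-shifted highest weight $(2\,|\,3,1\,|\,2\,|\,2)$. In the notation of Section \ref{sec:translation}, with the standard simple roots, it has $x^0=(4,3,3,2,1)$, $\nu=(3,2,2,2,1)$ and $x=(3,4,2,1,3)$. The possible composition factors of $\rad\D$ have $\rho$-shifted highest weights
\[
\mu_1=(1\,|\,3,2\,|\,2\,|\,2),\quad \mu_2=(2\,|\,2,1\,|\,3\,|\,2),\quad \mu_3=(2\,|\,2,1\,|\,2\,|\,3).
\]
Adding the first simple root to $I$ gives $h(x)=2$, so $\rad^2\D\ne0$ by (T2). Adding the last one shows, by (T1) and (T2), that the simple module $L_1$ with weight $\mu_1$ occurs in $\D$. Now $\mu_1$ is incomparable with $\mu_2$ and $\mu_3$, so $L_1$ has no extensions with any composition factor of $\rad\D$. It is therefore a direct summand of $\rad\D$. This summand lies in the socle but not in $\rad^2\D$, so $\D$ is not rigid.

Twist $\D$ by an irrational multiple of the trace, let $\so_m\oplus\fu$ act trivially, and induce from $\fp$ to $\fg$. The result is a parabolic Verma module for $\fp'$, and $\D$ is its top eigenspace for the centre of $\gl_5$. Taking this eigenspace is exact and is surjective on submodule lattices. It kills no composition factor, by Lemma \ref{lem:generic}. Hence the induced module has the same lattice as $\D$, and it is not rigid.
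\end{proof}

\end{document}
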